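# Gaussian concentration for Walters potentials by blocking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chazottes, Moles and Ugalde proved a Gaussian concentration bound for equilibrium states of potentials whose Walters moduli decay at one of four rates. We give a short proof, with an explicit constant, for all summable Walters moduli. Once the letters are grouped into long blocks, the total influence of the later blocks on a given block is less than one. The bound then follows from Hoeffding's lemma and the triangle inequality, with no mixing rate, coupling or renewal argument. In a separate section we prove their conjecture that summable variations suffice.

## 1. Introduction

### Setting

Let $A$ be a finite alphabet, $\Omega=A^{\{0,1,\dots\}}$ and $T$ the shift. Fix $\theta\in(0,1)$ and let $d_\theta(x,y)=\theta^{\inf\{k:x_k\ne y_k\}}$. We write $[w]$ for the cylinder of a word $w$, and $x\sim_k y$ if $x$ and $y$ share their first $k$ letters. For a continuous $\phi:\Omega\to\mathbb R$, put $S_m\phi=\sum_{i<m}\phi\circ T^i$ and

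$$\operatorname{var}_k\phi=\sup_{x\sim_k y}|\phi(x)-\phi(y)|,\qquad W_k=\sup_{m\ge1}\ \sup_{a\in A^m}\ \sup_{x\sim_k y}|S_m\phi(ax)-S_m\phi(ay)|.$$

The sequence $(W_k)$ is nonincreasing, and $W_k\le\sum_{j>k}\operatorname{var}_j\phi$. As in [CMU], we assume Walters' condition: $W_0<\infty$ and $W_k\to0$.

Let $\mathcal Lf(x)=\sum_{a\in A}e^{\phi(ax)}f(ax)$. By [W], $\phi$ has a unique equilibrium state $\mu$. It is shift-invariant and has the form

$$\mu=h\nu,\qquad \mathcal Lh=\lambda h,\qquad \mathcal L^*\nu=\lambda\nu, \tag{1}$$

where $\lambda>0$, $h$ is continuous and positive, and $\nu$ is a probability measure. We use (1) only to identify $\mu$. No convergence of the iterates of $\mathcal L$ is needed.

A function $K:\Omega^n\to\mathbb R$ is *separately Lipschitz* if it is $d_\theta$-Lipschitz in its $i$-th argument with a constant $\operatorname{Lip}_i(K)$, for $0\le i<n$.

**Theorem 1.** *Suppose that $\Sigma=\sum_{k\ge1}W_k<\infty$. For every $n$ and every separately Lipschitz $K:\Omega^n\to\mathbb R$, the function $F(x)=K(x,Tx,\dots,T^{n-1}x)$ satisfies*

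$$\int e^{F}\,d\mu\le\exp\Big(\int F\,d\mu+C\sum_{i=0}^{n-1}\operatorname{Lip}_i(K)^2\Big), \tag{2}$$

*where*

$$C=\frac{e^{6W_0}\,(1+6e^{3W_0}\Sigma)}{2(1-\theta)^2}.$$

The main theorem of [CMU] asserts (2), for some $C$, under any one of the following hypotheses:

- $W_k=O(\theta^k)$;
- $W_k=O(k^{-\alpha})$ with $\alpha>1$;
- $W_k=O(\eta^{(\log k)^\alpha})$ with $0<\eta<1$ and $\alpha>1$;
- $W_k=O(e^{-ck^\alpha})$ with $c>0$ and $0<\alpha<1$.

Each gives $\Sigma<\infty$, so Theorem 1 contains that theorem in full. It also supplies the explicit constant asked for there. Our second result was conjectured in [CMU, §3.1].

**Theorem 2.** *If $\sum_k\operatorname{var}_k\phi<\infty$, then (2) holds with a constant $C$ depending only on $\phi$ and $\theta$.*

### Previous results

Chazottes and Gouëzel [CG] proved (2) for Lipschitz potentials, using a spectral gap. The proof in [CMU] follows their scheme of a martingale decomposition and a second telescoping. It replaces the spectral gap by Maume-Deschamps' convergence rates for the transfer operator, which rest on Birkhoff cones.

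For functions of finitely many letters, Gaussian concentration is known for chains whose *transition kernel* has summable variations. This is due, in various forms, to Marton [M], Gallo and Takahashi [GT], and Chazottes, Gallo and Takahashi [CGT1]. The recent paper [CGT2] treats such chains through finitary codings and the Talagrand–Marton inequality.

The simplest earlier route to the theorem of [CMU] that I know is to normalize $\phi$, apply [CGT1], and pass to separately Lipschitz observables. The first and last of these steps are routine, and correspond to Steps 1 and 4 below. The work is in [CGT1]: one bounds martingale differences by a coupling, constructs a stepwise maximal coupling of two chains, sums its disagreement probabilities by a renewal argument, and passes from a fixed past to the stationary law.

### What is new

The simplification comes from one observation. The number $W_k$ controls the conditional law of a word of *any* length. For blocks of length $L$, the influence of the adjacent block therefore stays bounded away from $1$ as $L$ grows, while all the other influences sum to $O(\Sigma/L)$. So for large $L$ the blocks satisfy a one-sided Dobrushin condition. This is the single line (6), which replaces the convergence rates of [CMU] and the coupling and renewal analysis of [CGT1].

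Concentration under Dobrushin-type conditions is well known [K, DGW, CGT1]. We prove the case we need in Step 3, by the classical recursion for oscillations. The general idea that one-dimensional systems become weakly dependent after coarse-graining is also classical; see [CO].

The whole proof of Theorem 1 is in Section 2. Section 3 proves Theorem 2 by a different, longer argument, and is not needed for Theorem 1. To my knowledge Theorem 2 is new. It is not covered by [CGT1], because normalizing a potential can destroy the summability of its variations (see the final remark). Related earlier results are Gaussian concentration for ferromagnetic pair interactions [Ma], and a Poincaré inequality for a class of polynomially decaying interactions [CCR].

## 2. Proof of Theorem 1

Write $\delta_j(f)$ for the largest change in $f$ caused by changing only letter $j$, and $\|\cdot\|$ for the $\ell^2$ norm. We use two elementary facts.

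- *Hoeffding's lemma.* If $Z$ takes values in an interval of length $b$, then $\mathbb Ee^Z\le e^{\mathbb EZ+b^2/8}$.
- *Convolution.* If $c_k\ge0$, then $\|c*u\|\le(\sum_kc_k)\|u\|$. This is the triangle inequality applied to shifts of $u$.

**Step 1. Conditional probabilities.** For a word $a$ of any length $L$ and any word $w$, possibly empty, (1) gives

$$\mu[aw]=\int_{[w]}g_a\,d\mu,\qquad g_a(x)=\lambda^{-L}e^{S_L\phi(ax)}\frac{h(ax)}{h(x)}. \tag{3}$$

In particular, cylinders have positive measure. The identity $h=\lambda^{-m}\mathcal L^mh$ gives $\operatorname{var}_k\log h\le W_k+\operatorname{var}_{m+k}\log h$. Letting $m\to\infty$ yields $\operatorname{var}_k\log h\le W_k$, and hence $\operatorname{var}_k\log g_a\le3W_k$. Since $p(a|w):=\mu[aw]/\mu[w]$ is an average of $g_a$ over $[w]$,

$$p(a|w)\ge e^{-3W_k}\,p(a|w')\qquad\text{if }w\sim_kw'. \tag{4}$$

The probability vectors $p(\cdot|w)$ and $p(\cdot|w')$ on $A^L$ thus have a common part of mass $e^{-3W_k}$. So for $w\sim_k w'$ and every $u:A^L\to\mathbb R$,

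$$\Big|\sum_a\big(p(a|w)-p(a|w')\big)u(a)\Big|\le(1-e^{-3W_k})(\max u-\min u). \tag{5}$$

**Step 2. The block length.** Take $L=1+\lfloor6e^{3W_0}\Sigma\rfloor$ and put $c_k=1-e^{-3W_{kL}}$. Since $(W_k)$ is nonincreasing, $\sum_{k\ge1}W_{kL}\le\Sigma/L$. Therefore

$$\rho:=\sum_{k\ge0}c_k\ \le\ 1-e^{-3W_0}+\frac{3\Sigma}{L}\ \le\ 1-\tfrac12e^{-3W_0}. \tag{6}$$

**Step 3. Averaging out the blocks.** Let $f$ depend on finitely many letters. Regard it as a function of $N$ consecutive blocks $w_0,\dots,w_{N-1}\in A^L$, and let $\Delta_j(f)$ be the largest change caused by changing only block $j$. Define $f_0=f$ and

$$f_{i+1}(w)=\sum_{a\in A^L}p(a|w)f_i(aw),\qquad w=w_{i+1}\cdots w_{N-1}.$$

By shift invariance, $p(\cdot|w)$ is the conditional law of block $i$ given blocks $i+1,\dots,N-1$. In particular $f_N=\int f\,d\mu$. Put $b_i=\Delta_i(f_i)$. Hoeffding's lemma gives $\int e^{f_i}d\mu\le e^{b_i^2/8}\int e^{f_{i+1}}d\mu$, so

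$$\log\int e^f\,d\mu-\int f\,d\mu\le\|b\|^2/8.$$

Suppose $w$ and $w'$ differ only in block $j>i$. Then they share their first $(j-i-1)L$ letters, and

$$f_{i+1}(w)-f_{i+1}(w')=\sum_ap(a|w)\big(f_i(aw)-f_i(aw')\big)+\sum_a\big(p(a|w)-p(a|w')\big)f_i(aw').$$

By (5), $\Delta_j(f_{i+1})\le\Delta_j(f_i)+c_{j-i-1}b_i$. Summing over $i<j$ gives

$$b_j\le\Delta_j(f)+\sum_{i<j}c_{j-i-1}b_i,\qquad\text{hence}\qquad\|b\|\le\|\Delta(f)\|+\rho\|b\|.$$

By Cauchy–Schwarz within each block, $\|\Delta(f)\|^2\le L\|\delta(f)\|^2$. We conclude that

$$\log\int e^f\,d\mu-\int f\,d\mu\le D\,\|\delta(f)\|^2, \tag{7}$$

with $D=\dfrac{L}{8(1-\rho)^2}\le\frac12Le^{6W_0}$.

**Step 4. From (7) to (2).** Changing letter $j$ of $x$ moves $T^ix$ by $\theta^{j-i}$ if $i\le j$, and does not move it otherwise. With $\operatorname{Lip}_i(K)=0$ for $i\ge n$, this gives

$$\delta_j(F)\le\sum_{i\le j}\theta^{j-i}\operatorname{Lip}_i(K),\qquad\text{hence}\qquad\|\delta(F)\|^2\le(1-\theta)^{-2}\sum_i\operatorname{Lip}_i(K)^2.$$

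Fix $z\in\Omega$ and apply (7) to $f(x)=F(x_0\cdots x_{m-1}z)$, for which $\delta_j(f)\le\delta_j(F)$. As $m\to\infty$, these functions converge uniformly to $F$. This proves (2) with the constant $D/(1-\theta)^2$, which is at most the stated $C$. ∎

## 3. Summable variations: proof of Theorem 2

Let $v_k=\operatorname{var}_k\phi$ and $V=\sum_{k\ge1}v_k<\infty$. Walters' condition holds, with $W_0\le V$. Steps 1 and 4 did not use $\Sigma<\infty$, so it suffices to prove (7) for some $D$. We first prove a Poincaré inequality and then upgrade it.

Let $\mu_n$ be the marginal of $\mu$ on $A^n$. By (4) with $k=0$,

$$e^{-3V}\mu_m\otimes\mu_n\le\mu_{m+n}\le e^{3V}\mu_m\otimes\mu_n. \tag{8}$$

For $f:A^n\to\mathbb R$, let $\nabla_if(x)$ be the maximum minus the minimum of $f$ over the words that agree with $x$ outside site $i$. Intervals below are finite intervals of integers.

**Proposition 3.** *There is $\gamma\ge1$ such that, for all $n$ and all $f:A^n\to\mathbb R$,*

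$$\operatorname{Var}_{\mu_n}(f)\le\gamma\sum_{i<n}\int(\nabla_if)^2\,d\mu_n.$$

The proof exchanges clusters between two independent copies in an Edwards–Sokal representation [ES]. This device comes from the work of van den Berg, Sheffield and Gandolfi; see [S, BG, G].

*Proof.* Let $\gamma_n$ be the best constant for a given $n$. It is finite because $\mu_n$ has full support. Call two quantities *comparable* if their ratio is bounded above and below by positive constants depending only on $V$.

**(a) An interaction.** Let $\bar\phi_j(x)=\max_{y\sim_jx}\phi(y)$ and $\phi_k=\max_{0\le j\le k}(\bar\phi_j-v_j)$. Then $\phi_k$ depends on the first $k$ letters, and

$$\phi-v_k\le\phi_k\le\phi,\qquad0\le\phi_k-\phi_{k-1}\le\varepsilon_k:=v_{k-1}-v_k.$$

The last inequality holds because $\bar\phi_k\le\bar\phi_{k-1}$. For $I=[i,i+k)$, put $\Phi_I=(\phi_k-\phi_{k-1})\circ T^i$. This function depends only on the letters in $I$, and $0\le\Phi_I\le\varepsilon_{|I|}$. For every $t\in\mathbb Z$,

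$$\sum_{I\supset\{t-1,t\}}\varepsilon_{|I|}=\sum_{k\ge1}(k-1)\varepsilon_k=V. \tag{9}$$

Let $\pi_n$ be the probability on $A^n$ proportional to $\exp\sum_{I\subset[0,n)}\Phi_I$. By (9), this exponent differs from $S_n\phi-n\phi_0$ by at most $V$, and $\phi_0$ is a constant. By (3) with $w$ empty, $\pi_n$ is therefore comparable to $\mu_n$.

**(b) Clusters.** Let $X,Y$ be independent with law $\pi_n$. Independently of them, attach independent exponential variables $U_I$ of mean one to all intervals $I\subset\mathbb Z$. Call $I\subset[0,n)$ *open* if $U_I<\Phi_I(X)+\Phi_I(Y)$. The probability that $X=x$, $Y=y$ and the set of open intervals is $\omega$ is proportional to

$$\prod_{I\in\omega}\big(e^{\Phi_I(x)+\Phi_I(y)}-1\big). \tag{10}$$

Join two neighbouring sites when an open interval contains both. This partitions $[0,n)$ into intervals, called *clusters*. Every open interval lies within one cluster. So (10) is unchanged when $x$ and $y$ are exchanged on a cluster.

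Call $I\subset\mathbb Z$ *marked* if $U_I<2\varepsilon_{|I|}$. Open intervals are marked, and the marks are independent of $(X,Y)$. For an interval $J$, let $E_J$ be the event that each pair of neighbouring sites of $J$ lies in a marked interval contained in $J$. Put $z_{|J|}=\mathbb P(E_J)$. If $J$ is a cluster, then $E_J$ occurs.

By (9), with probability at least $e^{-4V}$ no marked interval meets both $J$ and its complement. This event is independent of $E_J$. When both occur, $J$ is a connected component for the marked intervals. At most one such component contains $0$, so

$$\sum_{m\ge1}mz_m=\sum_{J\ni0}z_{|J|}\le e^{4V}. \tag{11}$$

**(c) Exchanging clusters.** Let $G=f(X)-f(Y)$. Let $X^J,Y^J,G^J$ be the values of $X,Y,G$ after exchanging the two words on $J$.

Exchange each cluster independently with probability $1/2$. By (b), this preserves the joint law of the words and the open intervals. As a function of these coin tosses, $G$ has mean zero, because exchanging every cluster reverses its sign. The Efron–Stein inequality for fair coins says that $\operatorname{Var}(u)\le\frac14\sum_j\mathbb E(u-u\circ\mathrm{flip}_j)^2$. It gives

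$$2\operatorname{Var}_{\pi_n}(f)=\mathbb EG^2\le\frac14\sum_{J\subset[0,n)}\mathbb E\big[\mathbf 1_{E_J}(G-G^J)^2\big]\le\sum_{J\subset[0,n)}z_{|J|}\,\mathbb E\big(f(X)-f(X^J)\big)^2. \tag{12}$$

The last step uses the independence of $E_J$ from $(X,Y)$, the inequality $(s-t)^2\le2s^2+2t^2$, and the symmetry between $X$ and $Y$.

**(d) Closing the estimate.** For $J=[s,t)$, both $\pi_n$ and $\mu_n$ are comparable to $Q_J=\mu_s\otimes\mu_{|J|}\otimes\mu_{n-t}$, by (8). If $X,Y$ had law $Q_J$, the last expectation in (12) would be twice the average variance of $f$ in the letters of $J$. That is at most $2\gamma_{|J|}\sum_{i\in J}\int(\nabla_if)^2dQ_J$.

Also, $\operatorname{Var}_{\mu_n}(f)$ is comparable to $\operatorname{Var}_{\pi_n}(f)$, and each site lies in at most $m$ intervals of length $m$. So (12) yields

$$\gamma_n\le M\sum_{m\le n}mz_m\gamma_m,$$

with $M$ depending only on $V$. By (11), choose $r$ with $M\sum_{m>r}mz_m\le\frac12$. Then, for every $N$,

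$$\max_{n\le N}\gamma_n\le M\sum_{m\le r}mz_m\gamma_m+\tfrac12\max_{n\le N}\gamma_n.$$

Hence $\sup_n\gamma_n<\infty$. ∎

*Proof of Theorem 2.* For $f:A^n\to\mathbb R$, write

$$\Lambda(f)=\log\int e^f\,d\mu_n-\int f\,d\mu_n,\qquad s=\gamma\|\delta(f)\|^2.$$

Suppose first that $s\le\frac12$. We use the standard iteration of Aida and Stroock [AS]. Since $\delta_i(f)\le1$,

$$\nabla_ie^{f/2}\le(e^{\delta_i(f)/2}-1)e^{f/2}\le\delta_i(f)\,e^{f/2}.$$

Proposition 3 applied to $e^{f/2}$ gives $(1-s)\int e^fd\mu_n\le(\int e^{f/2}d\mu_n)^2$. Hence $\Lambda(f)\le2\Lambda(f/2)+2s$. Halving $f$ divides $s$ by $4$, and $2^k\Lambda(2^{-k}f)\to0$. Iterating, we obtain

$$\Lambda(f)\le4s\qquad\text{whenever }s\le\tfrac12. \tag{13}$$

Now let $f$ be arbitrary. Partition $[0,n)$ into as few intervals $J_1,\dots,J_m$ as possible, each of which is a single site or satisfies $\gamma\sum_{i\in J_k}\delta_i(f)^2\le\frac12$. By minimality, the union of two consecutive intervals violates this inequality. Summing over the $m-1$ consecutive pairs gives $m-1\le4s$.

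Let $Q=\mu_{|J_1|}\otimes\dots\otimes\mu_{|J_m|}$. By (8), $\mu_n\le e^{12Vs}Q$. Under $Q$, average out the intervals one at a time, using (13), or Hoeffding's lemma for single sites. Averaging over an independent factor does not increase any $\delta_i$, so

$$\log\int e^{\pm f}\,dQ\le\pm\int f\,dQ+4s.$$

Finally, by Jensen's inequality,

$$\Lambda(f)\le\log\int e^f\,d\mu_n+\log\int e^{-f}\,d\mu_n\le24Vs+8s.$$

This is (7) with $D=(8+24V)\gamma$, and Step 4 gives (2). ∎

**Remark.** Under the hypothesis of Theorem 2, the transition kernel of $\mu$ need not have summable variations. Take $A=\{0,1\}$. Let $\beta_{2^j}=j^{-2}$ for $j\ge1$, let $\beta_k=0$ otherwise, and put

$$\phi=\sum_{k\ge1}\frac{\beta_k}{k}\,S_k\mathbf 1_{[10^k1]}.$$

The $k$-th term takes values in $[0,\beta_k/k]$ and depends on $2k+1$ letters, so $V\le2\sum_k\beta_k<\infty$.

The potential $\psi=\sum_k\beta_k\mathbf 1_{[10^k1]}$ has the same integrals as $\phi$ against invariant measures, and hence the same equilibrium state. Define $\lambda>1$ by $\sum_{k\ge0}e^{\beta_k}\lambda^{-k-1}=1$. The transfer operator of $\psi$ has a continuous positive eigenfunction with eigenvalue $\lambda$, equal to $H_k=\sum_{m\ge0}\lambda^{-m}e^{\beta_{k+m}}$ on $[0^k1]$. The conditional probability of a $1$ in front of $0^k1\cdots$ is therefore $e^{\beta_k}/H_k$. At $k=2^j$ this differs from its limit $1-1/\lambda$ by an amount of order $j^{-2}$. So the variations of the kernel are not summable.
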